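\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CZ}{\mathcal{Z}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\cstar}{$\mathrm{C}^*$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Nuclear dimension of purely infinite $\mathrm{C}^*$-algebras]{A short proof that nuclear, strongly purely infinite $\mathrm{C}^*$-algebras have nuclear dimension at most one}
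\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof that $A\otimes\CO_\infty$ has nuclear dimension at most one for every separable, nuclear \cstar-algebra $A$. This recovers Szab\'o's theorem, with the optimal bound of Bosa, Gabe, Sims and White. In place of structure or classification theory for non-simple \cstar-algebras, the proof uses excision of pure states, the Hahn--Banach theorem and an explicit path of unitary matrices.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
Nuclear dimension, introduced by Winter and Zacharias \cite{WZ}, counts the order zero maps needed to approximate a \cstar-algebra through finite-dimensional ones. One of the main themes of the subject is that tensoring with a strongly self-absorbing \cstar-algebra makes this number small. For the Cuntz algebra $\CO_\infty$, this is a statement about strongly purely infinite \cstar-algebras, since among separable, nuclear \cstar-algebras these are exactly the $\CO_\infty$-stable ones (see \cite[5.11, 8.6]{KR02} and \cite[3.2]{TW}).

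After work on the simple case \cite{WZ, MS14, BEMSW}, Szab\'o \cite{Szabo} proved that $\dimnuc(A\otimes\CO_\infty)\leq 3$ for all separable, nuclear $A$. His argument rests on the $\mathrm{AH}_0$ structure theorem of Kirchberg and R{\o}rdam \cite{KR05}. Bosa, Gabe, Sims and White \cite{BGSW} lowered the bound to one. They build finite-dimensional models from finite pieces of the ideal lattice of $A$ and the quasidiagonality of cones, and then apply Gabe's classification of $\CO_2$-stable morphisms \cite{Gabe}. A recent preprint of OpenAI \cite{OpenAI} obtains the stronger statement $\dimnuc(A\otimes\CZ)\leq 1$. It uses convex order zero approximations, extended traces, comparison in relative commutants and a uniqueness theorem from \cite{BBSTWW}.

The purpose of this note is to reach the bound one for $A\otimes\CO_\infty$ without any of these tools. Informally, call a positive contraction $z$ \emph{monochromatic} if the map $a\mapsto az$ can be approximated with a single color. For unital $A$, the task is to write $\eins$ approximately as a sum of two such elements. In the first section we see that every irreducible representation of $A$ supplies monochromatic elements that are strongly close to $\eins$. Nuclearity then allows us to assemble finitely many of them into one monochromatic element of $A\otimes\CO_\infty$ that almost fixes an almost central isometry. In the second section, a computation with matrices moves a weighted sum of copies of this element close to both $h$ and $\eins-h$, for a suitable $h\in\CO_\infty$.

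Several of the ingredients have a history. The splitting $\eins=h+(\eins-h)$ comes from \cite[3.3]{BEMSW}, and is also used in \cite{Szabo, BBSTWW, BGSW, OpenAI}. Combining excision with transitivity, as in \ref{local}, is familiar from the proofs of absorption theorems \cite{KP, MS12}, and the quasicentral cut-down there goes back to Arveson \cite{Arveson}. Lemma \ref{separation} is modeled on the separation theorem of Kirchberg and R{\o}rdam \cite[4.2]{KR05}, a descendant of which also enters \cite{OpenAI}. Lemma \ref{path} is a gradual interchange in the spirit of Berg \cite{Berg}. We prove all of these lemmas in full.


\section{Monochromatic elements}

\noindent
We write $x=_\eps y$ for $\|x-y\|\leq\eps$, and fix a free ultrafilter $\omega$ on $\IN$. For vectors $\zeta,\zeta'$ in a Hilbert space, $\theta_{\zeta,\zeta'}$ is the operator $\langle\,\cdot\,,\zeta'\rangle\zeta$. Recall that $\dimnuc(B)\leq 1$ if $\id_B$ is a point-norm limit of maps $\phi^{(0)}\circ\psi^{(0)}+\phi^{(1)}\circ\psi^{(1)}$, where the $\psi^{(i)}$ are c.p.c.\ maps into finite-dimensional \cstar-algebras and the $\phi^{(i)}$ are c.p.c.\ order zero maps. The following standard facts will be used.

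\begin{enumerate}[label=(\alph*), leftmargin=*]
\item\label{excision} Let $A$ be separable and unital, let $\sigma: A\to\CB(H)$ be irreducible and let $\xi\in H$ be a unit vector. Then $\sigma(A)\xi=H$ by Kadison transitivity. By excision \cite{AAP}, there are positive contractions $e_n\in A$ with $\sigma(e_n)\xi=\xi$ and $\|e_nae_n-\langle\sigma(a)\xi,\xi\rangle e_n^2\|\to 0$ for all $a\in A$.
\item\label{quasicentral} The convex hull of an approximate unit of an ideal contains a quasicentral approximate unit \cite[Theorem 1]{Arveson}.
\item\label{lifting} A c.p.c.\ order zero map from a finite-dimensional \cstar-algebra into a quotient lifts to a c.p.c.\ order zero map \cite[2.4]{KW}.
\item\label{factor} Quotients of nuclear \cstar-algebras are nuclear \cite[9.4.4]{BO}. For a factor $M\subset\CB(H)$, multiplication is injective on the algebraic tensor product $M\odot M'$ \cite[IV.4.20]{Takesaki}.
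\item\label{permanence} One has $\CO_\infty\cong\bigotimes_{\IN}\CO_\infty$ \cite[1.9, 1.14]{TW}. The nuclear dimension of an ideal is at most that of the ambient algebra \cite[2.5]{WZ}.
\end{enumerate}

\begin{defi}
Let $A\subset B$ be a unital inclusion of \cstar-algebras, $F=F^*\subset A$ a finite set and $\eps>0$. A positive contraction $z\in B$ is \emph{$(F,\eps)$-monochromatic} if there are a finite-dimensional \cstar-algebra $\CF$, a c.p.c.\ map $\psi: A\to\CF$ and a c.p.c.\ order zero map $\phi:\CF\to B$ with
\[
\phi\circ\psi(a)=_\eps az\quad\text{for all } a\in F.
\]
\end{defi}

We only need $B=A$ and $B=A\otimes\CO_\infty$. In the second case we identify $A$ with $A\otimes\eins$, and denote by $s_0,s_1,\dots$ the canonical isometries of $\eins\otimes\CO_\infty$. They commute with $A$ and have pairwise orthogonal ranges.

\begin{rem}\label{sums}
Taking adjoints in the definition shows that $az=_{2\eps}za$ for $a\in F$. Moreover, if $z_0,\dots,z_m\in A\otimes\CO_\infty$ are $(F,\eps)$-monochromatic and $\lambda_0,\dots,\lambda_m\in[0,1]$, then $\sum_j\lambda_js_jz_js_j^*$ is $(F,\eps)$-monochromatic. Indeed, if $(\CF_j,\psi_j,\phi_j)$ works for $z_j$, use $\bigoplus_j\psi_j$ and the order zero map $(x_j)_j\mapsto\sum_j\lambda_js_j\phi_j(x_j)s_j^*$ on $\bigoplus_j\CF_j$.
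\end{rem}

Monochromatic elements exist in abundance, even without nuclearity:

\begin{lemma}\label{local}
Let $A$ be a separable, unital \cstar-algebra, $F=F^*\subset A$ a finite set and $\eps>0$. For every irreducible representation $\sigma:A\to\CB(H)$, the operator $\eins_H$ lies in the strong closure of
\[
\{\sigma(z)\mid z\in A\text{ is $(F,\eps)$-monochromatic}\}.
\]
\end{lemma}
\begin{proof}
Choose $\xi$ and $e_n$ as in \ref{excision}, and let $e=(e_n)_n\in A_\omega$. For $b,c\in A$ we have $(be)^*(ce)=\langle\sigma(c)\xi,\sigma(b)\xi\rangle e^2$. Hence $W(\sigma(b)\xi)=be$ is a well-defined linear map $W:H\to A_\omega$, and
\[
W(\zeta)^*W(\zeta')=\langle\zeta',\zeta\rangle e^2,\qquad aW(\zeta)=W(\sigma(a)\zeta)
\]
for all $\zeta,\zeta'\in H$ and $a\in A$. Define a linear map $\phi$ from the finite rank operators on $H$ to $A_\omega$ by $\phi(\theta_{\zeta,\zeta'})=W(\zeta)W(\zeta')^*$. Then $a\phi(x)=\phi(\sigma(a)x)$.

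Suppose that $L\subset H$ is a subspace with orthonormal basis $\zeta_1,\dots,\zeta_k$. The row $R=(W(\zeta_1),\dots,W(\zeta_k))$ satisfies $R^*R=e^2\otimes\eins_k$, and $\phi(x)=R(\eins\otimes x)R^*$ for $x\in\CB(L)=M_k$. So $\phi$ is c.p.c.\ order zero on $\CB(L)$. In particular, $\phi$ is contractive on all finite rank operators.

Now let $K\subset H$ be a finite-dimensional subspace. The finite rank projections whose range contains $K$ form an approximate unit of the compact operators. By \ref{quasicentral}, there is a positive contraction $d$ of finite rank that acts as the identity on $K$ and satisfies $\|[d,\sigma(a)]\|<\eps$ for $a\in F$. Put $\CF=\CB(dH)$ and define $\psi:A\to\CF$ by $\psi(a)=d\sigma(a)d$. Then
\[
\|a\phi(d^2)-\phi\circ\psi(a)\|\leq\|\sigma(a)d^2-d\sigma(a)d\|<\eps\quad\text{for all }a\in F.
\]
Use \ref{lifting} to represent $\phi|_\CF$ by c.p.c.\ order zero maps $\phi_n:\CF\to A$. Then $z_n=\phi_n(d^2)$ is $(F,\eps)$-monochromatic for $\omega$-almost all $n$.

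Finally, write $d^2$ as a finite sum $\sum_j\theta_{\eta_j,\eta_j}$ with $\eta_j=\sigma(b_j)\xi$. Then $\phi(d^2)=\sum_jb_je^2b_j^*$. As $\sigma(e_n^2)\geq\theta_{\xi,\xi}$, we have $\sigma\big(\sum_jb_je_n^2b_j^*\big)\geq d^2$ for all $n$. For a unit vector $\zeta\in K$, this gives $\lim_{n\to\omega}\langle\sigma(z_n)\zeta,\zeta\rangle\geq 1$. Since $0\leq z_n\leq\eins$, it follows that $\lim_{n\to\omega}\sigma(z_n)\zeta=\zeta$.
\end{proof}

The next lemma serves as a partition of unity. It is the only point at which the nuclearity of $A$ is exploited.

\begin{lemma}\label{separation}
Let $A$ be a unital, nuclear \cstar-algebra. Let $S\subset A$ be a set of contractions such that $\eins$ lies in the strong closure of $\sigma(S)$ for every irreducible representation $\sigma$ of $A$. Then $\id_A$ is a point-norm limit of maps of the form
\[
a\mapsto\sum_{i=0}^m b_i^*x_i^*ax_ib_i,\qquad x_i\in S,\ b_i\in A.
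\]
\end{lemma}
\begin{proof}
These maps form a convex cone $\CT$. If the claim fails, there are self-adjoint $a_1,\dots,a_l\in A$ such that $(a_k)_k$ is not in the closure of $\{(T(a_k))_k\mid T\in\CT\}$. By the Hahn--Banach theorem, there are bounded hermitian functionals $f_1,\dots,f_l$ on $A$ with
\[
\sum_k f_k(a_k)<0\quad\text{and}\quad\sum_k f_k(T(a_k))\geq 0\quad\text{for all }T\in\CT.
\]
Choose a positive functional $f$ with $-f\leq f_k\leq f$ for all $k$, and let $\pi$ be its GNS representation, with cyclic vector $\xi$. Then $f_k=\langle\pi(\,\cdot\,)c_k\xi,\xi\rangle$ for some self-adjoint $c_k\in\pi(A)'$. Consider the self-adjoint element
\[
t=\sum_k\pi(a_k)c_k\ \in\ C:=\mathrm{C}^*(\pi(A),\pi(A)').
\]
The first inequality says that $\langle t\xi,\xi\rangle<0$. The second gives
\[
\langle\pi(x)^*t\pi(x)\pi(b)\xi,\pi(b)\xi\rangle=\sum_kf_k(b^*x^*a_kxb)\geq0
\]
for all $x\in S$ and $b\in A$. Hence $\pi(x)^*t\pi(x)\geq 0$ for all $x\in S$.

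Pick an irreducible representation $\rho$ of $C$ such that $\rho(t)$ is not positive. Put $P=\rho(\pi(A))$ and $Q=\rho(\pi(A)')$. The center of $P''$ commutes with both $P$ and $Q$, so $P''$ is a factor. By \ref{factor}, the algebra $\rho(C)$ is a \cstar-completion of $P\odot Q$, and $P$ is nuclear. Thus $\rho(C)=P\otimes_{\min}Q$.

The representations $\sigma_0\otimes\id_Q$, with $\sigma_0$ an irreducible representation of $P$, separate the points of $P\otimes_{\min}Q$. So for one of them, the operator $t_0=(\sigma_0\otimes\id_Q)(\rho(t))$ is not positive. On the other hand, $\sigma=\sigma_0\circ\rho\circ\pi$ is an irreducible representation of $A$, and
\[
(\sigma(x)\otimes\eins)^*\,t_0\,(\sigma(x)\otimes\eins)\geq 0\quad\text{for all }x\in S.
\]
Letting the contractions $\sigma(x)$ tend strongly to $\eins$ yields $t_0\geq 0$, a contradiction.
\end{proof}

Together, the two lemmas produce the element that we need:

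\begin{prop}\label{large}
Let $A$ be a separable, unital, nuclear \cstar-algebra, and put $B=A\otimes\CO_\infty$ and $D=B_\omega\cap A'$. Let $F_n=F_n^*$ be an increasing sequence of finite sets of unitaries whose union is dense in the unitary group of $A$. Then there are $(F_n,1/n)$-monochromatic elements $z_n\in B$ and an isometry $v\in D$ such that $z=(z_n)_n$ belongs to $D$ and $zv=v$.
\end{prop}
\begin{proof}
Fix $n$ and let $g(t)=\max\{0,1-n(1-t)\}$ for $t\in[0,1]$. As $0\leq 1-g(t)\leq n(1-t)$, it follows from \ref{local} that
\[
S=\{g(w)\mid w\in A\text{ is $(F_n,1/n)$-monochromatic}\}
\]
satisfies the hypothesis of \ref{separation}. So there are $(F_n,1/n)$-monochromatic elements $w_0,\dots,w_m\in A$ and elements $b_0,\dots,b_m\in A$ such that $v_n=\sum_is_ig(w_i)b_i$ satisfies
\[
v_n^*av_n=\sum_ib_i^*g(w_i)ag(w_i)b_i=_{1/n}a\quad\text{for all }a\in F_n\cup\{\eins\}.
\]
In particular $\|v_n\|^2\leq 2$. By \ref{sums}, the element $z_n=\sum_is_iw_is_i^*$ is $(F_n,1/n)$-monochromatic. Since $g$ vanishes on $[0,1-1/n]$, we have
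\[
v_n^*(\eins-z_n)^2v_n=\sum_ib_i^*g(w_i)^2(\eins-w_i)^2b_i\leq n^{-2}v_n^*v_n.
\]

Now set $v=(v_n)_n\in B_\omega$. Then $zv=v$, and $v^*av=a$ for all $a\in A$. Hence $v$ is an isometry, and $(av-va)^*(av-va)=\eins-\eins-\eins+\eins=0$ for every unitary $a\in A$. This shows $v\in D$. By \ref{sums}, we also have $z\in D$.
\end{proof}


\section{$\CO_\infty$-stable \cstar-algebras have nuclear dimension at most one}

\noindent
It remains to turn the element $z$ from \ref{large} into two colors that add up to the unit. For $N\geq1$, write $\lambda_j=j/N$ for $j=0,\dots,N$. The point is that a finely spaced list of eigenvalues can absorb one further eigenvalue, continuously in that eigenvalue.

\begin{lemma}\label{path}
Let $X(t)=\diag(t,\lambda_1,\dots,\lambda_N)$ and $\Lambda=\diag(\lambda_0,\lambda_1,\dots,\lambda_N)$. There is a unitary $U\in\CC([0,1],M_{N+1})$ with $UXU^*=_{1/N}\Lambda$.
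\end{lemma}
\begin{proof}
Number the coordinates $0,\dots,N$. For $j\geq 1$, let $T_j$ be the transposition of the coordinates $j-1$ and $j$. Choose a path of unitaries $R_j(t)$, $t\in[\lambda_{j-1},\lambda_j]$, that runs from $\eins$ to $T_j$ and acts only on these two coordinates. Setting $U(t)=R_j(t)T_{j-1}\cdots T_1$ on $[\lambda_{j-1},\lambda_j]$ defines a continuous path on $[0,1]$. On this subinterval,
\[
U(t)X(t)U(t)^*=R_j(t)\diag(\lambda_1,\dots,\lambda_{j-1},t,\lambda_j,\dots,\lambda_N)R_j(t)^*.
\]
The $2\times2$ block in the coordinates $j-1,j$ lies between $\lambda_{j-1}\eins_2$ and $\lambda_j\eins_2$, and so does the corresponding block of $\Lambda$. Outside this block the matrix is diagonal, with entries within $1/N$ of those of $\Lambda$.
\end{proof}

Let us call a positive contraction $y$ in a unital \cstar-algebra $D$ \emph{$N$-spread} if there are isometries $t_0,\dots,t_N\in D$ with pairwise orthogonal ranges and $yt_j=\lambda_jt_j$ for all $j$.

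\begin{lemma}\label{spread}
If $y,y'\in D$ are $N$-spread, then there is an isometry $u\in D$ with $uyu^*=_{2/N}y'$.
\end{lemma}
\begin{proof}
Let $t_0,\dots,t_N$ be isometries for $y$ as above, and put
\[
k=\sum_{j=1}^N\lambda_jt_jt_j^*,\qquad q=\eins-\sum_{j=1}^Nt_jt_j^*.
\]
Then $y$ commutes with $q$, and $y=yq+k$. The elements $w_0=q$ and $w_j=t_jq$, $1\leq j\leq N$, satisfy $w_i^*w_j=\delta_{ij}q$. Using functional calculus in $qDq$, we obtain a $*$-homomorphism
\[
\iota:\CC([0,1],M_{N+1})\to D,\qquad\iota\big((g_{ij})_{i,j}\big)=\sum_{i,j=0}^Nw_i\,g_{ij}(yq)\,w_j^*.
\]
The element $r=\sum_{j=1}^N\lambda_jt_j(\eins-q)t_j^*$ is orthogonal to $\iota(\eins)$, and we have $y=\iota(X)+r$ and $k=\iota(\Lambda)+r$. By \ref{path}, the unitary $V=\iota(U)+\eins-\iota(\eins)$ therefore satisfies $VyV^*=_{1/N}k$.

In the same way, $y'$ gives rise to $t_j'$, $k'$ and a unitary $V'$ with $V'y'V'^*=_{1/N}k'$. The element $w=t_0'q+\sum_{j=1}^Nt_j't_j^*$ is an isometry with $wt_j=t_j'$ for $j\geq1$, so $wkw^*=k'$. Take $u=V'^*wV$.
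\end{proof}

We can now prove the theorem.

\begin{theorem}[cf.\ {\cite[2.3]{Szabo}} and {\cite[Theorem A]{BGSW}}]\label{main}
For every separable, nuclear \cstar-algebra $A$, one has $\dimnuc(A\otimes\CO_\infty)\leq1$. In particular, this bound holds for every separable, nuclear, strongly purely infinite \cstar-algebra.
\end{theorem}
\begin{proof}
Since $A\otimes\CO_\infty$ is an ideal in $\tilde A\otimes\CO_\infty$, we may assume by \ref{permanence} that $A$ is unital. Let $B$, $D$, $F_n$, $z_n$, $z$ and $v$ be as in \ref{large}. We first approximate the inclusion $A\subset B$ with two colors.

Let $N\geq 1$. By \ref{sums}, the elements $y_n=\sum_{j=0}^N\lambda_js_jz_ns_j^*$ are $(F_n,1/n)$-monochromatic, say via $\psi_n:A\to\CF_n$ and $\phi_n:\CF_n\to B$. Consider
\[
y=(y_n)_n=\sum_{j=0}^N\lambda_js_jzs_j^*\in D\quad\text{and}\quad h=\sum_{j=0}^N\lambda_js_js_j^*\in D.
\]
The three elements $y$, $h$ and $\eins-h$ are $N$-spread in $D$, because
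\[
y\,s_jv=\lambda_js_jv,\qquad hs_j=\lambda_js_j,\qquad(\eins-h)s_{N-j}=\lambda_js_{N-j}.
\]
So \ref{spread} provides isometries $u_0,u_1\in D$ with
\[
u_0yu_0^*+u_1yu_1^*=_{4/N}h+(\eins-h)=\eins.
\]
Represent $u_i$ by a sequence of isometries $u_{i,n}\in B$. The maps $\phi_n^{(i)}=u_{i,n}\phi_n(\,\cdot\,)u_{i,n}^*$ are c.p.c.\ order zero. For every $a\in\bigcup_mF_m$, we have in $B_\omega$ that
\[
\Big(\sum_{i=0,1}\phi_n^{(i)}\circ\psi_n(a)\Big)_n=\sum_{i=0,1}u_i\,ay\,u_i^*=a\sum_{i=0,1}u_iyu_i^*=_{4/N}a.
\]
As $N$ is arbitrary and $\bigcup_mF_m$ spans a dense subspace of $A$, the inclusion $A\subset A\otimes\CO_\infty$ is a point-norm limit of maps $\phi^{(0)}\circ\psi+\phi^{(1)}\circ\psi$ with $\psi$ a c.p.c.\ map into a finite-dimensional \cstar-algebra and $\phi^{(0)},\phi^{(1)}$ c.p.c.\ order zero.

By \ref{permanence}, we may identify $B$ with the closure of the increasing union of the algebras $B_k=A\otimes\CO_\infty^{\otimes k}$. Each $B_k$ is separable, unital and nuclear, so what we have just shown applies to the inclusion $B_k\subset B_k\otimes\CO_\infty=B_{k+1}$. Precompose the resulting maps $\psi$ with a conditional expectation $B\to B_k$, given by a state on the remaining tensor factors. This approximates $\id_B$ with two colors on any finite subset of $B_k$. Hence $\dimnuc(B)\leq1$.
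\end{proof}

\begin{rem}
The isomorphism $\CO_\infty\cong\bigotimes_\IN\CO_\infty$ is used only in the last paragraph of the proof. Up to that point, all we need from $\CO_\infty$ is a sequence of isometries with pairwise orthogonal ranges. The same argument therefore gives two-colored approximations of the inclusion $A\subset A\otimes_{\min}E$ whenever $A$ is separable, unital and nuclear and $E$ is unital and properly infinite.
\end{rem}


\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson, G.~K. Pedersen: Excising states of \cstar-algebras. Canad. J. Math. 38 (1986), 1239--1260.

\bibitem{Arveson} W.~Arveson: Notes on extensions of \cstar-algebras. Duke Math. J. 44 (1977), 329--355.

\bibitem{BEMSW} S.~Barlak, D.~Enders, H.~Matui, G.~Szab\'o, W.~Winter: The Rokhlin property vs.\ Rokhlin dimension 1 on unital Kirchberg algebras. J. Noncommut. Geom. 9 (2015), 1383--1393.

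\bibitem{Berg} I.~D. Berg: On approximation of normal operators by weighted shifts. Michigan Math. J. 21 (1974), 377--383.

\bibitem{BBSTWW} J.~Bosa, N.~P. Brown, Y.~Sato, A.~Tikuisis, S.~White, W.~Winter: Covering dimension of \cstar-algebras and 2-coloured classification. Mem. Amer. Math. Soc. 257 (2019), no.~1233.

\bibitem{BGSW} J.~Bosa, J.~Gabe, A.~Sims, S.~White: The nuclear dimension of $\CO_\infty$-stable \cstar-algebras. Adv. Math. 401 (2022), 108250. arXiv:1906.02066.

\bibitem{BO} N.~P. Brown, N.~Ozawa: \cstar-algebras and finite-dimensional approximations. Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem{Gabe} J.~Gabe: A new proof of Kirchberg's $\CO_2$-stable classification. J. reine angew. Math. 761 (2020), 247--289.

\bibitem{KP} E.~Kirchberg, N.~C. Phillips: Embedding of exact \cstar-algebras in the Cuntz algebra $\CO_2$. J. reine angew. Math. 525 (2000), 17--53.

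\bibitem{KR02} E.~Kirchberg, M.~R{\o}rdam: Infinite non-simple \cstar-algebras: absorbing the Cuntz algebra $\CO_\infty$. Adv. Math. 167 (2002), 195--264.

\bibitem{KR05} E.~Kirchberg, M.~R{\o}rdam: Purely infinite \cstar-algebras: ideal-preserving zero homotopies. Geom. Funct. Anal. 15 (2005), 377--415.

\bibitem{KW} E.~Kirchberg, W.~Winter: Covering dimension and quasidiagonality. Internat. J. Math. 15 (2004), 63--85.

\bibitem{MS12} H.~Matui, Y.~Sato: Strict comparison and $\CZ$-absorption of nuclear \cstar-algebras. Acta Math. 209 (2012), 179--196.

\bibitem{MS14} H.~Matui, Y.~Sato: Decomposition rank of UHF-absorbing \cstar-algebras. Duke Math. J. 163 (2014), 2687--2708.

\bibitem{OpenAI} OpenAI: Nuclear dimension and Jiang--Su stability without elementary subquotients. Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Szabo} G.~Szab\'o: On the nuclear dimension of strongly purely infinite \cstar-algebras. Adv. Math. 306 (2017), 1262--1268. arXiv:1510.01917.

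\bibitem{Takesaki} M.~Takesaki: Theory of operator algebras I. Springer, 1979.

\bibitem{TW} A.~S. Toms, W.~Winter: Strongly self-absorbing \cstar-algebras. Trans. Amer. Math. Soc. 359 (2007), 3999--4029.

\bibitem{WZ} W.~Winter, J.~Zacharias: The nuclear dimension of \cstar-algebras. Adv. Math. 224 (2010), 461--498.

\end{thebibliography}

\end{document}
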